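\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Products with Truncated Haar Matrices]
{Products with Truncated Orthogonal, Unitary and Symplectic Matrices
via a Single Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Products of random matrices, singular value statistics,
truncated Haar matrices, Dirichlet distribution}

\begin{abstract}
We give a short elementary proof of the Ahn--Strahov formula for the squared
singular values of $TX$, where $X$ is deterministic and $T$ is a truncation of a
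Haar orthogonal, unitary or symplectic matrix which omits one row. A row
reduction expresses the squared moduli of the entries of the omitted row through
the singular values. The formula then follows by writing the Jacobian of this
substitution in two ways. The three symmetry classes are treated together, and no
symmetric function theory, limit transition or multiple integral identity is
needed.
\end{abstract}
\maketitle

\section{Introduction}
The singular values of the partial products of independent invariant random
matrices form a Markov chain. To describe this chain one needs the law of the
singular values of $TX$, where $X$ is fixed and $T$ is a single random factor.
For truncations $T$ of Haar unitary matrices this law was found by Kieburg,
Kuijlaars, and Stivigny \cite{KKS}. Ahn and Strahov \cite[Theorem 2.7]{AS}
obtained it for the orthogonal and symplectic groups as well, when $T$ omits
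exactly one row of the Haar matrix. This is the main result of \cite{AS}, and it
is restated as Theorem \ref{THMmain} below.

The proof in \cite{AS}, which builds on Ahn \cite{Ahn}, realizes the law as a
limit of a Markov kernel on Young diagrams. It relies on the spherical functions
of three Gelfand pairs, on a Selberg integral with a Jack polynomial, on the
duality of Macdonald polynomials, on a moment argument, and on $q\to1$
asymptotics. Kawamoto and Shibukawa \cite{KS} later described the same law as a
Dixon--Anderson density, but for its relation to matrices they refer to
\cite{AS}.

We do not know of another proof in print. However, a much shorter one can be
assembled from the theory of corank $1$ projections, see Baryshnikov \cite{Bar},
Forrester and Rains \cite{FR}, and Forrester and Zhang \cite[Sections 2 and
3]{FZ}; for corners of quaternion matrices see Neretin \cite{Ner}. This is the
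simplest route known to us, and it is the one we compare with. After passing from
$TX$ to a random projection of a matrix with a degenerate zero eigenvalue, it has
two stages.
\begin{enumerate}
\item[(i)] The identity $\det(I+AB)=\det(I+BA)$ gives a secular equation. One
locates its roots from the graph of a random rational function, and recovers the
random coefficients of this function as residues.
\item[(ii)] The Jacobian is evaluated by Cauchy's double alternant formula, and
the resulting powers are multiplied out into the Dixon--Anderson density. One
then specializes the parameters, and applies Cauchy's formula a second time to
reach the expression in \cite{AS}.
\end{enumerate}

In the present article stage (i) is replaced by one row reduction and a count of
signs. Stage (ii) is replaced by the observation that the expression in \cite{AS}
is, up to a constant and a power of $\det (TX)^*(TX)/\det X^*X$, equal to
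$J^{\theta}C^{1-\theta}$. Here $J$ is the Jacobian, and $C$ is the Cauchy
determinant, \emph{left unevaluated}. The Jacobian is an antisymmetric polynomial
of minimal degree, so it is enough to know it at one point, and at the
unperturbed spectrum the Jacobi matrix is diagonal. Thus neither Cauchy's formula
nor the Dixon--Anderson density enters the proof.

The ingredients themselves are classical. The substitution \eqref{W} goes back to
Dixon \cite{Dixon} and Anderson \cite{And}, and its use together with Dirichlet
weights in random matrix theory is due to \cite{Bar,FR}. Equation \eqref{values}
is a form of the eigenvector--eigenvalue identity, see Denton, Parke, Tao, and
Zhang \cite{DPTZ}. The antisymmetry argument is the usual one for alternants. Our
contribution is the shorter arrangement. Its saving over (i)--(ii) is naturally
much smaller than its saving over \cite{AS}.

The article is organized in the following way. Section \ref{SECmain} fixes the
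notation and states the theorem. Section \ref{SECproof} contains the whole proof.
In Section \ref{SECbeta} we note that it applies to every $\beta>0$.

\section{Formulation of the problem and the main result}\label{SECmain}
\subsection{Haar matrices and the Dirichlet distribution}
Let $\F$ be $\R$, $\C$, or the quaternions $\mathbb H$, and set
$\theta=\frac12\dim_{\R}\F$. The $m\times m$ unitary matrices over $\F$ form the
group $O(m)$, $U(m)$, or $\Sp(2m)$, for $\theta=\frac12$, $1$, or $2$
respectively. The \emph{$k\times l$ truncation} of a matrix is its upper left
$k\times l$ block. The singular value decomposition holds over all three
algebras, see Zhang \cite{Zhang} for $\mathbb H$.

Let $m=n+\nu+1$ with $\nu\ge0$, and let $(s_1,\ldots,s_m)$ be the last row of a
Haar distributed matrix from one of these groups. Put
\begin{equation}\label{weights}
w_i=|s_i|^2\quad(1\le i\le n),\qquad w_0=1-w_1-\cdots-w_n .
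\end{equation}
The row is uniform on the unit sphere of $\F^m$, so it is distributed as $g/|g|$
for a standard Gaussian vector $g$. The variables $|g_1|^2,\ldots,|g_n|^2$ and
$\sum_{i>n}|g_i|^2$ are independent Gamma variables with a common scale and with
shapes $\theta,\ldots,\theta$ and $\theta(\nu+1)$. Independent Gamma variables
divided by their sum have the Dirichlet distribution. That is,
$(w_1,\ldots,w_n)$ has the density
\begin{equation}\label{dirichlet}
c\,w_0^{\theta(\nu+1)-1}(w_1\cdots w_n)^{\theta-1},\qquad
c=\frac{\Gamma(\theta(\nu+n+1))}{\Gamma(\theta)^n\,\Gamma(\theta(\nu+1))},
\end{equation}
on the simplex $w_0,\ldots,w_n>0$. This is the only probabilistic fact we use.

\subsection{The Ahn--Strahov theorem}
We write $\triangle(x)=\prod_{1\le i<j\le n}(x_j-x_i)$.

\begin{thm}[{\cite[Theorem 2.7]{AS}}]\label{THMmain}
Fix integers $\nu\ge0$ and $1\le n\le l\le m$ with $m=n+\nu+1$. Let $T$ be the
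$(n+\nu)\times l$ truncation of a Haar distributed element $S$ of $O(m)$, $U(m)$,
or $\Sp(2m)$. Let $X$ be a deterministic $l\times n$ matrix over $\F$ whose
squared singular values are $0<x_1<\cdots<x_n$. Then the vector
$y=(y_1\le\cdots\le y_n)$ of eigenvalues of $(TX)^*(TX)$ lies almost surely in
\[
R=\{0<y_1<x_1<y_2<x_2<\cdots<y_n<x_n\},
\]
and its density on $R$ is
\begin{equation}\label{density}
\frac{\Gamma(\theta(\nu+n+1))}{\Gamma(\theta)^n\,\Gamma(\theta(\nu+1))}
\left(\frac{\triangle(y)}{\triangle(x)}\right)^{\theta}
\left(\det\left[\frac1{x_i-y_j}\right]_{i,j=1}^n\right)^{1-\theta}
\prod_{i=1}^n\frac{y_i^{\theta(\nu+1)-1}}{x_i^{\theta(\nu+2)-1}} .
\end{equation}
\end{thm}

\begin{rem}
(a) In \cite{AS} it is also assumed that $x_n<1$. We do not need this.\\
(b) The determinant in \eqref{density} is positive on $R$, so its power is well
defined. This will come out of the proof.
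\end{rem}

\section{Proof of Theorem \ref{THMmain}}\label{SECproof}
\subsection{The substitution and its Jacobian}
Set $x_0=0$. For $y\in\R^n$ let $p(z)=\prod_{j=1}^n(z-y_j)$, and define
\begin{equation}\label{W}
W_i(y)=\frac{p(x_i)}{\prod_{0\le k\le n,\;k\ne i}(x_i-x_k)},
\qquad i=0,1,\ldots,n .
\end{equation}
In particular, $W_0(y)=\prod_{i=1}^n(y_i/x_i)$. Lagrange interpolation at
$x_0,\ldots,x_n$ reads $p(z)=\sum_{i}W_i(y)\prod_{k\ne i}(z-x_k)$. The leading
coefficient gives $W_0+\cdots+W_n=1$. Hence $W=(W_1,\ldots,W_n)$ determines $p$,
and so $W$ is injective on $R$. The denominators in \eqref{W} alternate in sign,
the last one being positive. Thus all the $W_i(y)$ are positive exactly when the
monic polynomial $p$ has one root in each interval $(x_{i-1},x_i)$. For
$y_1\le\cdots\le y_n$ this says that
\begin{equation}\label{signs}
W_0(y),\ldots,W_n(y)>0\quad\Longleftrightarrow\quad y\in R .
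\end{equation}

\begin{lem}\label{LEMjacobian}
Let $J=\det\left[-\partial W_i/\partial y_j\right]_{i,j=1}^n$ and
$C=\det\left[1/(x_i-y_j)\right]_{i,j=1}^n$. On $R$ we have
\begin{equation}\label{jacobian}
W_1\cdots W_n\,C=J=\frac{\triangle(y)}{x_1\cdots x_n\,\triangle(x)} .
\end{equation}
In particular, $J$ and $C$ are positive on $R$.
\end{lem}

\begin{proof}
Differentiating \eqref{W} we get
\[
-\frac{\partial W_i}{\partial y_j}=\frac{W_i}{x_i-y_j}
=\frac1{x_i}\,\frac{\prod_{k\ne j}(x_i-y_k)}{\prod_{k\ne i}(x_i-x_k)},
\]
where $k$ now runs over $1,\ldots,n$. The middle expression gives the first
equality in \eqref{jacobian}. The last expression shows that $J$ is a polynomial
of degree at most $n-1$ in each $y_k$, and that exchanging two of the $y_k$
exchanges two columns. Therefore $J$ is a constant multiple of $\triangle(y)$. At
$y=x$ the matrix is $\diag(1/x_1,\ldots,1/x_n)$, which fixes the constant.
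\end{proof}

\subsection{The omitted row}
Let $D=\diag(x_1,\ldots,x_n)$, and let $\widehat X$ be $X$ with $m-l$ zero rows
appended. Then $TX$ is $S\widehat X$ with its last row deleted. Write
$\widehat X=U\binom{D^{1/2}}{0}V^*$ with $U$, $V$ unitary over $\F$. The factor
$V^*$ does not affect singular values, and $SU$ is Haar distributed. So we may
assume that $\widehat X=\binom{D^{1/2}}{0}$.

\begin{lem}\label{LEMrow}
Under this assumption, the weights \eqref{weights} and the eigenvalues $y$ of
$(TX)^*(TX)$ almost surely satisfy $w_i=W_i(y)$ for $i=0,\ldots,n$.
\end{lem}

\begin{proof}
We have $(S\widehat X)^*(S\widehat X)=D$, and the deleted row is
$r=(s_1\sqrt{x_1},\ldots,s_n\sqrt{x_n})$. Hence $(TX)^*(TX)=D-r^*r$. Conjugation
by the unitary matrix $\diag(s_i/|s_i|)_{i=1}^n$ turns this into the \emph{real}
symmetric matrix
\begin{equation}\label{B}
B=D-aa^{\mathsf T},\qquad
a=\left(\sqrt{x_1w_1},\ldots,\sqrt{x_nw_n}\right)^{\mathsf T}.
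\end{equation}
So $p(z)=\det(zI-B)$, an ordinary determinant in all three cases. Fix
$1\le i\le n$. The $i$th row of $x_iI-B=(x_iI-D)+aa^{\mathsf T}$ is
$a_ia^{\mathsf T}$. Subtracting multiples of it, we remove the term
$a_ka^{\mathsf T}$ from every row $k\ne i$, which leaves only the diagonal entry
$x_i-x_k$ in that row. Therefore
\begin{equation}\label{values}
p(x_i)=a_i^2\prod_{1\le k\le n,\;k\ne i}(x_i-x_k).
\end{equation}
Since $a_i^2=(x_i-x_0)w_i$, this is $w_i=W_i(y)$. The case $i=0$ follows because
both families sum to $1$.
\end{proof}

\subsection{The change of variables}\label{SUBSECchange}
The weights are almost surely positive, so $y\in R$ by Lemma \ref{LEMrow} and
\eqref{signs}. The map $W$ sends $R$ injectively into the simplex, with
$|\det(\partial W_i/\partial y_j)|=J>0$. By \eqref{dirichlet} and the first
equality in \eqref{jacobian}, the density of $y$ on $R$ is
\[
c\,W_0^{\theta(\nu+1)-1}(W_1\cdots W_n)^{\theta-1}J
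=c\,W_0^{\theta(\nu+1)-1}J^{\theta}C^{1-\theta}.
\]
Inserting $W_0=\prod_i(y_i/x_i)$ and the second equality in \eqref{jacobian}, we
obtain \eqref{density}. \qed

\section{Extension to arbitrary $\beta>0$}\label{SECbeta}
After \eqref{B}, the symmetry class entered only through the parameters of the
Dirichlet density. The same proof therefore gives a real matrix model for the
transitions of the $\beta$-Jacobi product process of \cite[Section 7]{AS}, for
every $\beta=2\theta>0$. It is the matrix form of the random polynomial used in
\cite{KS}.

\begin{prop}
Let $\theta>0$ and $\nu>-1$ be real, let $0<x_1<\cdots<x_n$, and let
$(w_1,\ldots,w_n)$ have the density \eqref{dirichlet}. Then the ordered
eigenvalues of the matrix $B$ in \eqref{B} have the density \eqref{density} on
$R$. In particular, \eqref{density} integrates to $1$ over $R$.
\end{prop}

\begin{proof}
Equation \eqref{values} holds for any positive weights, so $w_i=W_i(y)$ for all
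$i$. Section \ref{SUBSECchange} then applies without change.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ahn} A. Ahn, \emph{Fluctuations of $\beta$-Jacobi product processes},
Probab. Theory Related Fields 183 (2022), 57--123.

\bibitem{AS} A. Ahn and E. Strahov, \emph{Product matrix processes with
symplectic and orthogonal invariance via symmetric functions}, Int. Math. Res.
Not. IMRN (2022); arXiv:2007.11979.

\bibitem{And} G. W. Anderson, \emph{A short proof of Selberg's generalized beta
formula}, Forum Math. 3 (1991), 415--417.

\bibitem{Bar} Yu. Baryshnikov, \emph{GUEs and queues}, Probab. Theory Related
Fields 119 (2001), 256--274.

\bibitem{DPTZ} P. B. Denton, S. J. Parke, T. Tao, and X. Zhang,
\emph{Eigenvectors from eigenvalues: a survey of a basic identity in linear
algebra}, Bull. Amer. Math. Soc. 59 (2022), 31--58.

\bibitem{Dixon} A. L. Dixon, \emph{Generalisations of Legendre's formula
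$KE'-(K-E)K'=\frac12\pi$}, Proc. London Math. Soc. (2) 3 (1905), 206--224.

\bibitem{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some
parameter dependent generalizations of classical matrix ensembles}, Probab.
Theory Related Fields 131 (2005), 1--61; arXiv:math-ph/0211042.

\bibitem{FZ} P. J. Forrester and J. Zhang, \emph{Co-rank 1 projections and the
randomised Horn problem}, arXiv:1905.05314.

\bibitem{KS} Y. Kawamoto and G. Shibukawa, \emph{The intertwining property for
$\beta$-Laguerre processes and integral operators for Jack polynomials},
arXiv:2505.23139.

\bibitem{KKS} M. Kieburg, A. B. J. Kuijlaars, and D. Stivigny, \emph{Singular
value statistics of matrix products with truncated unitary matrices}, Int. Math.
Res. Not. IMRN (2016); arXiv:1501.03910.

\bibitem{Ner} Yu. A. Neretin, \emph{Rayleigh triangles and non-matrix
interpolation of matrix beta integrals}, Sb. Math. 194 (2003), 515--540;
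arXiv:math/0301070.

\bibitem{Zhang} F. Zhang, \emph{Quaternions and matrices of quaternions}, Linear
Algebra Appl. 251 (1997), 21--57.
\end{thebibliography}
\end{document}
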